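\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lex}[1]{{\,\underset{\mathrm{lex}}{#1}\,}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\smod}{\mathcal{S}}
\newcommand{\borel}{\mathfrak{b}}
\newcommand{\nplus}{\mathfrak{n}^+}
\newcommand{\csa}{\mathfrak{h}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lmb}{\lambda}
\newcommand{\Lmb}{\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{A short proof of the tensor product theorem for Kra\'skiewicz-Pragacz modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

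\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Watanabe proved that a tensor product of Kra\'skiewicz-Pragacz modules is filtered by Kra\'skiewicz-Pragacz modules. We give a short, self-contained proof. Its only computations are a vanishing of Ext groups for products of exterior powers, which comes from $\mathfrak{sl}_2$, and a count of rows and columns in inversion sets. It needs no presentation of the modules, no explicit filtration and no property of Schubert polynomials.

\section{Introduction}
Kra\'skiewicz and Pragacz (\cite{KP}) realized the Schubert polynomial $\schub_w$ as the character of a module $\smod_w$ over the Lie algebra $\borel$ of upper triangular $n\times n$ matrices. A module which is filtered by these \textit{KP modules}, that is, has a \textit{KP filtration}, therefore has a Schubert-positive character. The following theorem of Watanabe (\cite{W2}) thus lifts the positivity of the Schubert structure constants to modules. We reprove it here as Theorem \ref{main}.

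\begin{thm*}
The module $\smod_w\otimes\smod_v$ has a KP filtration for all $w,v\in S_\infty^{(n)}$.
\end{thm*}

The proof in \cite{W2} has several layers. It starts from a cohomological criterion for KP filtrations, obtained in \cite{W1} from the character formula of \cite{KP} and from a presentation of $\smod_w$ that takes a long case analysis. Next comes an explicit filtration lifting Monk's formula. Finally $\smod_w$ is embedded in a product $T_w$ of exterior powers, and the quotient is controlled by the Cauchy identity. A second route to the highest weight structure behind the criterion, through explicit filtrations lifting the Pieri rules, is given in \cite{W4}. As a consequence of this theory, the $T_w$ are shown in \cite{W3} to be tilting modules.

We go in the opposite direction. We check by hand that the $T_w$ have no higher Ext groups among themselves and that their weights are unitriangular. For formal reasons, these two facts give a criterion for KP filtrations. The vanishing holds for \textit{all} products of exterior powers, a class closed under tensor product, and the theorem follows at once. None of the results listed in the previous paragraph is used.

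Several ideas are borrowed. The modules $T_w$, the ordering of the weights, and the dimension shifting from $T_w$ to $\smod_w$ are Watanabe's (\cite{W1,W2}). The vanishing is a $\borel$-module version of the one for Kapranov's exceptional collection on the flag variety (\cite{Kap}), and our reduction to rank one is in the spirit of Demazure's proof of Bott's theorem (\cite{Dem}). The formal step, Lemma \ref{formal}, belongs to Ringel's tilting theory (\cite{Rin}). That a suitably triangular tilting module determines a quasi-hereditary structure is a theorem of Adachi, Chan, Kimura and Tsukamoto (\cite{ACKT}; see also \cite{Tsu}), and we give a direct proof of the form we need. Our contribution is the observation that the hypotheses of this step can be verified for the $T_w$ in a few lines, before anything is known about KP modules.

Section \ref{prelim} fixes the notation. Section \ref{vanishing} proves the vanishing of Ext groups. Section \ref{tensor} proves the theorem and then recovers the two corollaries of \cite{W2}.

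\section{Preliminaries}
\label{prelim}
Fix $n\geq 1$. Let $S_\infty=\bigcup_N S_N$ be the group of finitary permutations of the positive integers, and let $S_\infty^{(n)}$ consist of those $w$ with $w(n+1)<w(n+2)<\cdots$. We write $x\lex>y$ if $x(i)>y(i)$ at the first $i$ where $x$ and $y$ differ. Put
\[
I(w)=\{(i,j): i<j,\ w(i)>w(j)\}.
\]
We regard $(i,j)$ as a cell in row $i$ and column $j$, and denote by $l_j(w)$ the size of column $j$ of $I(w)$. For $w\in S_\infty^{(n)}$ only the first $n$ rows of $I(w)$ can be nonempty, and their sizes form the Lehmer code $\code(w)\in\ZZ^n$. For $N\geq n$ the code is a bijection from $W_N=S_N\cap S_\infty^{(n)}$ onto
\[
\Lmb_N=\{\lmb\in\ZZ^n: 0\leq\lmb_i\leq N-i\}.
\]

Let $K$ be a field of characteristic zero. Write $\borel=\csa\oplus\nplus$ for the upper triangular $n\times n$ matrices over $K$, where $\csa$ is the diagonal part and $\nplus$ is spanned by the matrix units $e_{pq}$ ($p<q$). A \textit{module} will mean a finite-dimensional $\borel$-module $M$ which is the direct sum of its $\csa$-weight spaces $M_\lmb$ ($\lmb\in\ZZ^n$). Its character is $\ch(M)=\sum_\lmb(\dim M_\lmb)x^\lmb$. Every module is filtered by the one-dimensional modules $K_\lmb$, where $\lmb$ runs over its weights.

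We write $M\gen\lmb$ for the submodule generated by $M_\lmb$. Note that $\Hom(M\gen\lmb,L)=0$ whenever $L_\lmb=0$. Since $\nplus$ strictly raises weights, the submodule generated by a subspace $V\subset M_\lmb$ has $\lmb$-weight space $V$. If $V$ is a line, this submodule has $K_\lmb$ as a quotient.

Let $u_1,\ldots,u_n$ be the standard basis of the vector representation $K^n$, and let $K^i$ be the submodule spanned by $u_1,\ldots,u_i$. For $w\in S_\infty^{(n)}$ set
\[
T_w=\bigotimes_{j\geq2}\ext{l_j(w)}K^{\min(j-1,n)},\qquad
u_w=\bigotimes_{j\geq 2}\ \bigwedge_{i:\,(i,j)\in I(w)}u_i\ \in T_w .
\]
Almost all factors are trivial, and $u_w$ has weight $\code(w)$. The \textit{KP module} $\smod_w$ is the submodule of $T_w$ generated by $u_w$. This is the definition of \cite{W2}, since $T_w\subset\bigotimes_j\ext{l_j(w)}K^n$. A \textit{KP filtration} is a finite filtration by submodules whose successive quotients are isomorphic to modules $\smod_w$ with $w\in S_\infty^{(n)}$.

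Ext groups are taken among weight modules. Concretely, $\Ext^i(X,Y)$ is the weight zero part of the Lie algebra cohomology $H^i(\nplus,X^*\otimes Y)$ (see \cite[Chapter 7]{Wei} for the latter). We use only the standard properties: $\Ext^0$ is $\Hom=\Hom_\borel$, the group $\Ext^1$ classifies extensions, there are long exact sequences in both variables, and
\begin{equation}
\Ext^i(X\otimes L,Y)\cong\Ext^i(X,L^*\otimes Y),\qquad \Ext^i(X,Y)\cong\Ext^i(Y^*,X^*).
\label{adj}
\end{equation}
The complex computing $\Ext^\bullet(X,K_\mu)$ is dual to $(\ext\bullet\nplus\otimes X)_\mu$, the weight $\mu$ part of the Chevalley-Eilenberg chain complex of $X$. We write
\[
X\perp Y\quad\text{if}\quad\Ext^i(X,Y)=0\text{ for all }i\geq1 .
\]
This relation is preserved by extensions in either variable.

\section{Exterior powers and vanishing of Ext groups}
\label{vanishing}
Call a module an \textit{exterior product} if it has the form
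\[
A=\ext{a_1}K^{i_1}\otimes\cdots\otimes\ext{a_d}K^{i_d}\qquad(d\geq0,\ 1\leq i_1\leq\cdots\leq i_d\leq n).
\]
Each $T_w$ is an exterior product, and so is a tensor product of exterior products after reordering its factors.

\begin{prop}
\label{van}
If $A$ is an exterior product and $w\in S_\infty^{(n)}$, then $A\perp T_w$.
\end{prop}

\begin{lem}
\label{line}
If $A$ is an exterior product and $\mu\in\ZZ^n$ satisfies $\mu_r\leq\mu_{r+1}+1$ for all $1\leq r<n$, then $A\perp K_\mu$.
\end{lem}

The proposition is deduced from the lemma as follows. Take $N\geq n$ with $w\in W_N$. The wedge product gives $\ext{l}K^m\cong(\ext{m-l}K^m)^*\otimes\ext{m}K^m$. Applying this to the factors $j=2,\ldots,N$ of $T_w$, we get
\begin{equation}
T_w\cong B^*\otimes K_\sigma,\qquad\sigma=(N-1,N-2,\ldots,N-n),
\label{dual}
\end{equation}
where $B$ is an exterior product. Hence $\Ext^i(A,T_w)\cong\Ext^i(A\otimes B,K_\sigma)$, which vanishes for $i\geq1$ by the lemma.

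\begin{proof}[Proof of Lemma \ref{line}]
We use induction on the number $d$ of factors of $A$. Put $i=i_1$ if $d>0$, and $i=n$ if $d=0$.

\textit{Case 1: $\mu_r=\mu_{r+1}+1$ for some $r<i$.}
Let $e=e_{r,r+1}$, let $\alpha$ be its weight, and let $\mathfrak u$ be the ideal of $\nplus$ spanned by the other $e_{pq}$. Then $e$ acts as a chain map on the Chevalley-Eilenberg complex $C=\ext\bullet\mathfrak u\otimes A$, and the complex $\ext\bullet\nplus\otimes A=C\oplus(e\wedge C)$ is, up to signs, its mapping cone. Thus $(\ext\bullet\nplus\otimes A)_\mu$ is the cone of
\[
e:C_{\mu-\alpha}\longrightarrow C_\mu .
\]
The copy of $\mathfrak{sl}_2$ spanned by $e$, $e_{r+1,r}$ and $h=e_{rr}-e_{r+1,r+1}$ normalizes $\mathfrak u$, and it preserves each $K^{i_k}$ because $i_k>r$. So $\bigoplus_{t\in\ZZ}C_{\mu+t\alpha}$ is a finite-dimensional $\mathfrak{sl}_2$-module, in which $C_{\mu-\alpha}$ and $C_\mu$ are the eigenspaces of $h$ for $-1$ and $1$. The displayed map is therefore bijective, and its cone is acyclic. All groups $\Ext^j(A,K_\mu)$ vanish.

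\textit{Case 2: $\mu_1\leq\cdots\leq\mu_i$.}
If $d=0$, then $A=K_0$ and $\mu$ is weakly increasing. For $j\geq1$, a weight of $\ext j\nplus$ is a nonempty sum of positive roots, so its first nonzero coordinate is positive and its last one is negative. Hence $(\ext j\nplus)_\mu=0$ and $A\perp K_\mu$.

If $d>0$, write $A=\ext{a_1}K^i\otimes A'$. Then $A$ is filtered by modules $K_\delta\otimes A'$ with $\delta\in\{0,1\}^i\times\{0\}^{n-i}$, so by \eqref{adj} it suffices to show that $A'\perp K_{\mu-\delta}$. We have
\[
(\mu-\delta)_r-(\mu-\delta)_{r+1}\leq(\mu_r-\mu_{r+1})+\delta_{r+1}\leq1,
\]
because $\mu_r\leq\mu_{r+1}$ for $r<i$ and $\delta_{r+1}=0$ for $r\geq i$. So the induction hypothesis applies.
\end{proof}

\section{Tensor product of KP modules}
\label{tensor}
\begin{thm}
\label{main}
The module $\smod_w\otimes\smod_v$ has a KP filtration for all $w,v\in S_\infty^{(n)}$.
\end{thm}

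We need two more lemmas. The first is combinatorial. The second is formal and makes no reference to permutations.

\begin{lem}
\label{tri}
Let $N\geq n$ and $w\in W_N$. Every weight of $T_w$ equals $\code(v)$ for some $v\in W_N$ with $v^{-1}\lex\geq w^{-1}$. Moreover $(T_w)_{\code(w)}=Ku_w$.
\end{lem}

\begin{lem}
\label{formal}
Let $\Lmb\subset\ZZ^n$ be a finite set with a total order $\preceq$, and let $T(\lmb)$ $(\lmb\in\Lmb)$ be modules such that
\begin{itemize}
\item[\textup{(a)}] the weights of $T(\lmb)$ lie in $\{\mu\in\Lmb:\mu\preceq\lmb\}$, and $\dim T(\lmb)_\lmb=1$;
\item[\textup{(b)}] $T(\lmb)\perp T(\mu)$ for all $\lmb,\mu\in\Lmb$.
\end{itemize}
Put $\Delta(\lmb)=T(\lmb)\gen\lmb$ and $\nabla(\lmb)=\big(T(\lmb)^*\gen{-\lmb}\big)^*$. Then the following hold for arbitrary modules $X$, $Y$ and $M$.
\begin{enumerate}
\item[\textup{(1)}] If $T(\lmb)\perp Y$ for all $\lmb$, then $\Delta(\lmb)\perp Y$ for all $\lmb$.
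\item[\textup{(2)}] If $X\perp T(\lmb)$ for all $\lmb$, then $X\perp\nabla(\lmb)$ for all $\lmb$.
\item[\textup{(3)}] If the weights of $M$ lie in $\Lmb$ and $\Ext^1(M,\nabla(\lmb))=0$ for all $\lmb$, then $M$ is filtered by modules $\Delta(\lmb)$.
\end{enumerate}
\end{lem}

We first derive the theorem from these lemmas. Choose $N\geq n$ so large that $w,v\in W_N$ and that $\Lmb_N$ contains all weights of $\smod_w\otimes\smod_v$. Order $\Lmb_N$ by
\[
\code(x)\preceq\code(y)\iff x^{-1}\lex\geq y^{-1},
\]
and put $T(\code(x))=T_x$ for $x\in W_N$. Lemma \ref{tri} gives condition (a) and shows that $\Delta(\code(x))=\smod_x$. Proposition \ref{van} gives condition (b), and also
\[
T_x\otimes T_y\perp T_z\qquad(x,y,z\in W_N).
\]
By \eqref{adj} and (1) with $Y=T_y^*\otimes T_z$, we get $\smod_w\otimes T_y\perp T_z$ for all $y$ and $z$. By \eqref{adj} and (1) with $Y=\smod_w^*\otimes T_z$, we then get $\smod_w\otimes\smod_v\perp T_z$ for all $z$. Now (2) and (3) show that $\smod_w\otimes\smod_v$ has a KP filtration.

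It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{tri}]
The standard basis of $T_w$ is indexed by the sets $D$ of cells $(i,j)$, with $i<j\leq N$ and $i\leq n$, which have the same column sizes as $I(w)$. The vector $u_w$ corresponds to $D=I(w)$. The weight of a basis vector is the list of row sizes of $D$. It lies in $\Lmb_N$, so it is $\code(v)$ for a unique $v\in W_N$. Thus it suffices to prove the following statement, in which $n$ plays no role.
\begin{quote}
Let $v,w\in S_N$, and suppose that $D\subset\{(i,j):1\leq i<j\leq N\}$ has the row sizes of $I(v)$ and the column sizes of $I(w)$. Then either $v^{-1}\lex>w^{-1}$, or $v=w$ and $D=I(w)$.
\end{quote}
We use induction on $N$, the case $N=1$ being trivial. Let $k=w^{-1}(1)$. Column $k$ of $I(w)$ has $k-1$ cells, so $D$ contains $(i,k)$ for every $i<k$. Hence the rows $i<k$ of $I(v)$ are nonempty, which forces $v^{-1}(1)\geq k$. If $v^{-1}(1)>k$, we are done.

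Suppose that $v(k)=1$. Then row $k$ is empty in $I(v)$, and so also in $D$. Therefore $D$, $I(v)$ and $I(w)$ contain exactly the same cells involving the index $k$, namely the $(i,k)$ with $i<k$. Remove these cells and renumber the remaining indices in order. We obtain sets $D'$, $I(v')$ and $I(w')$ satisfying the same hypothesis, where $v',w'\in S_{N-1}$ arise from $v,w$ by deleting the entry $1$ and lowering the other entries by one. The conclusion for $v',w',D'$ implies the conclusion for $v,w,D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{formal}]
By the remarks in Section \ref{prelim}, $\nabla(\lmb)$ is a quotient of $T(\lmb)$ which contains $K_\lmb$ as a submodule. The dual family $T(\lmb)^*$, indexed by $-\Lmb$ with the transported order, also satisfies (a) and (b). By \eqref{adj}, statement (2) is statement (1) for the dual family. So it is enough to prove (1) and (3), which we do for all families at once by induction on $|\Lmb|$. The case $\Lmb=\varnothing$ is trivial.

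Let $\lmb$ be the largest element of $\Lmb$, and let $\Lmb'=\Lmb\smallsetminus\{\lmb\}$. The subfamily indexed by $\Lmb'$ satisfies (a) and (b), so (1), (2) and (3) hold for it. From (b) and (2), and then from (1), we obtain
\begin{equation}
T(\mu)\perp\nabla(\nu)\quad(\mu\in\Lmb,\ \nu\in\Lmb'),\qquad
\Delta(\mu)\perp\nabla(\nu)\quad(\mu,\nu\in\Lmb').
\label{orth}
\end{equation}

\textit{Claim. Suppose that the weights of $M$ lie in $\Lmb$ and that $\Ext^1(M,\nabla(\nu))=0$ for all $\nu\in\Lmb'$. Then $\overline M=M/M\gen\lmb$ is filtered by modules $\Delta(\mu)$ with $\mu\in\Lmb'$, and $\Ext^1(M\gen\lmb,L)=0$ for every module $L$ with weights in $\Lmb'$.}

Let $\nu\in\Lmb'$. Since $\lmb$ is not a weight of $\nabla(\nu)$, the outer terms of the exact sequence
\[
\Hom(M\gen\lmb,\nabla(\nu))\to\Ext^1(\overline M,\nabla(\nu))\to\Ext^1(M,\nabla(\nu))
\]
vanish, and hence so does the middle term. The weights of $\overline M$ lie in $\Lmb'$, so (3) for $\Lmb'$ gives the filtration of $\overline M$. By this filtration and \eqref{orth}, the outer terms of
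\[
\Ext^1(M,\nabla(\nu))\to\Ext^1(M\gen\lmb,\nabla(\nu))\to\Ext^2(\overline M,\nabla(\nu))
\]
vanish. Consequently the outer terms of
\[
\Hom(M\gen\lmb,\nabla(\nu)/K_\nu)\to\Ext^1(M\gen\lmb,K_\nu)\to\Ext^1(M\gen\lmb,\nabla(\nu))
\]
vanish as well, and $\Ext^1(M\gen\lmb,K_\nu)=0$. As $L$ is filtered by such modules $K_\nu$, the claim follows. By \eqref{orth}, the claim applies in particular to $M=T(\lmb)$, for which $M\gen\lmb=\Delta(\lmb)$.

(1): By induction $\Delta(\mu)\perp Y$ for $\mu\in\Lmb'$, so the claim gives $T(\lmb)/\Delta(\lmb)\perp Y$. The exact sequence
\[
\Ext^i(T(\lmb),Y)\to\Ext^i(\Delta(\lmb),Y)\to\Ext^{i+1}(T(\lmb)/\Delta(\lmb),Y)
\]
then shows that $\Delta(\lmb)\perp Y$.

(3): In view of the claim, we need only show that $P=M\gen\lmb$ is isomorphic to $Q=\Delta(\lmb)^{\oplus m}$, where $m=\dim M_\lmb$. Both modules are generated by their $\lmb$-weight spaces, and by the claim $\Ext^1(P,L)=\Ext^1(Q,L)=0$ whenever the weights of $L$ lie in $\Lmb'$. Let $G\subset P\oplus Q$ be the submodule generated by the graph of a linear isomorphism $P_\lmb\to Q_\lmb$. Then $G_\lmb$ is this graph. Hence the projection $G\to P$ is surjective, and its kernel $L$ has weights in $\Lmb'$. The projection therefore splits, so $L$ is a quotient of $G=G\gen\lmb$. Since $L_\lmb=0$, this forces $L=0$. Thus $G\cong P$, and by the same argument $G\cong Q$.
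\end{proof}

This completes the proof of Theorem \ref{main}. The two corollaries in \cite{W2} can also be obtained without \cite{W1}. Here, for the first time, we use Schubert polynomials: they are linearly independent, and $\ch(\smod_w)=\schub_w$ for all $w\in S_\infty^{(n)}$ (\cite[Remark 1.6, Theorem 4.1]{KP}).

\begin{cor}
For $w\in S_\infty^{(n)}$ and any Schur functor $s_\lmb$, the module $s_\lmb(\smod_w)$ has a KP filtration. Hence its character, the plethysm $s_\lmb[\schub_w]$, is a nonnegative integer combination of Schubert polynomials.
\end{cor}
\begin{proof}
By Lemma \ref{formal}, applied as above with $N$ large, a module $M$ with weights in $\ZZ_{\geq0}^n$ has a KP filtration if and only if $M\perp T_z$ for all $z\in S_\infty^{(n)}$. This condition passes to direct summands. Now $s_\lmb(\smod_w)$ is a summand of a tensor power of $\smod_w$, which has a KP filtration by Theorem \ref{main}.
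\end{proof}

\begin{cor}
Let $u,v,w\in S_n$, let $w_0$ be the longest element of $S_n$, and let $\rho=(n-1,\ldots,1,0)$. The coefficient of $\schub_w$ in $\schub_u\schub_v$ is $\dim\Hom(\smod_u\otimes\smod_v\otimes\smod_{w_0w},K_\rho)$.
\end{cor}
\begin{proof}
Put $\lmb=\code(w)$. For $N=n$, formula \eqref{dual} reads $T_w\cong T_{w_0w}^*\otimes K_\rho$. Since $\code(w_0w)=\rho-\lmb$, it follows that $\nabla(\lmb)\cong\smod_{w_0w}^*\otimes K_\rho$; note that $\nabla(\lmb)$ does not depend on $N$. Let $x\in S_\infty^{(n)}$. A nonzero map $\smod_x\to\nabla(\lmb)$ forces $\code(x)\preceq\lmb$, and its dual forces $\lmb\preceq\code(x)$. For $x=w$, the maps are the multiples of $\smod_w\to K_\lmb\to\nabla(\lmb)$. Also $\smod_x\perp\nabla(\lmb)$ by Lemma \ref{formal}(1) and (2). Hence $\dim\Hom(\smod_u\otimes\smod_v,\nabla(\lmb))$ counts the occurrences of $\smod_w$ in a KP filtration of $\smod_u\otimes\smod_v$. Taking characters gives the result.
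\end{proof}

\end{document}
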